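\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathsf M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\exend}{\hspace*{\fill}$\Diamond$}

\begin{document}

\title{Realization of connection matrices by gradient dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Morse decomposition usually has many connection matrices. Some of them can be found by breaking up the Morse sets into gradient dynamics and reading off the Morse boundary operator. Mrozek and Wanner asked whether all connection matrices of a combinatorial multivector field arise in this way, and whether their nonuniqueness reflects saddle-saddle connections. On the given complex the first question has a negative answer. We prove that both answers become positive after taking the product of the $d$-dimensional complex with a box of dimension $2d+3$, provided one connection matrix arises in this way. Without that proviso, every connection matrix is still realized up to acyclic summands inside the Morse sets. We also prove a realization theorem for smooth flows with arbitrary connected Morse sets, in which the flow is changed only near the Morse sets. On an $n$-manifold, stabilization is needed only for the degrees $1$ and $n-1$. Earlier realization theorems, due to Reineck, cover certain Morse--Smale flows.
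\end{abstract}

\maketitle

\section{Introduction}

The boundary operator of the Morse complex has a direct dynamical meaning, since it counts orbits. Franzosa's connection matrix~\cite{Fr89} extends this operator to the Morse decompositions of Conley theory~\cite{Co}, but it is defined algebraically and is not unique. In the chain level approach of Robbin and Salamon~\cite{RS} and of Harker, Mischaikow, and Spendlove~\cite{HMS}, which we follow, the connection matrices of a Morse decomposition are all the conjugates of one of them by filtered changes of basis. For the comparison with Franzosa's definition see~\cite{FM,SV}.

It is natural to ask which of these matrices mean something for the dynamics. If the Morse sets are replaced by gradient dynamics with one equilibrium for each generator of their Conley indices, then the resulting Morse boundary operator is a connection matrix. Different replacements can give different matrices, and such changes are related to heteroclinic bifurcations~\cite{Ba,MM}. The converse was studied by Reineck. He showed that every connection matrix of a Morse--Smale flow is obtained by replacing periodic orbits with pairs of equilibria, first on surfaces under additional assumptions~\cite{Re90}, and then whenever no periodic orbits of equal or adjacent indices are related in the partial order~\cite{Re95}. We know of no such result for more general Morse sets.

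Mrozek and Wanner~\cite{MW} introduced connection matrices for combinatorial multivector fields, defined when two of them are equivalent, and proved uniqueness for the gradient vector fields of Forman~\cite{Fo}. In~\cite[Section~9]{MW} they ask whether breaking up the Morse sets produces all connection matrices, and whether nonuniqueness indicates saddle-saddle connections.

In this paper we answer both questions, and we prove a realization theorem for classical flows as well. In both settings the algebraic freedom in a connection matrix turns out to be exactly the freedom in breaking up the Morse sets, once the phase space has enough room. Examples show that the requirement of room cannot be dropped.

Two of our tools have classical origins. The local move in the smooth setting is the handle slide in Smale's basis theorem~\cite[Theorem~7.6]{Mi}. What we add is that the slides allowed by the flow order can be carried out without changing the flow away from the Morse sets. The use of products with intervals to gain room for collapses goes back to Zeeman and Dierker~\cite{Di}, and was developed without subdivisions by Adiprasito and Benedetti~\cite{AB}. Our combinatorial construction uses such products in a different way. A gradient vector field along a long interval performs a prescribed sequence of linear operations on chains.

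Section~\ref{sec:main} states the main results, and Section~\ref{sec:prelim} collects preliminaries. The gradient vector fields just mentioned are built in Section~\ref{sec:prod} and applied to multivector fields in Section~\ref{sec:comb}. Section~\ref{sec:flow} treats classical flows, and Section~\ref{sec:open} lists open problems.

\section{Main results}\label{sec:main}

Throughout, the coefficient ring $R$ is either $\ZZ$ or a finite field of prime order. Some restriction of this kind is needed, because Morse boundary operators of simplicial complexes and of flows have integer entries.

\subsection{Breakings of multivector fields}

A \emph{Lefschetz complex} $X$ of dimension $d$ is a finite homogeneous basis of a free chain complex $C(X)$ concentrated in degrees $0,\dots,d$. We write $\kappa(\sigma,\tau)=\langle\partial\sigma,\tau\rangle$ for the incidence coefficients and assume that the nonzero ones are units. If $\kappa(\sigma,\tau)\neq0$, then $\tau$ is a \emph{facet} of $\sigma$, written $\tau\prec\sigma$. This relation generates the face order. A \emph{multivector field} $\cV$ is a partition of $X$ into sets which are convex in the face order. A \emph{path} of $\cV$ is a sequence of cells, each of which is a face of its predecessor or lies in the same multivector.

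We assume that every multivector is connected through the facet relation. This holds, for example, for the finest strongly accumulating multivector field of a flow~\cite{TW}. Let $E_p$, $p\in P$, be the classes of cells joined by paths in both directions, and let $p\le q$ if there is a path from $E_q$ to $E_p$. The sets $E_p$ are the Morse sets of the finest Morse decomposition, together with the regular multivectors outside them. They make $C(X)$ a $P$-filtered complex. Its Conley complexes and connection matrices, recalled in Section~\ref{sec:filt}, are by definition those of $\cV$.

A \emph{breaking} of $\cV$ is a Forman gradient vector field $\cW$ which refines the partition $\cV$. For instance, the partition into singletons is a breaking. The Morse complex $\M(\cW)$ is $P$-filtered. We call $\cW$ \emph{perfect} if the diagonal blocks of its boundary operator vanish, so that the critical cells in $E_p$ form a basis of the Conley index $H(E_p)$.

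One may also replace $\cV$ by the field in which every Morse set is a single multivector. Our results therefore cover arbitrary gradient dynamics inside the Morse sets, as well as coarser Morse decompositions with connected Morse sets.

\begin{ex}[A connection matrix missed by all breakings]\label{ex:bow}
Let $R=\ZZ_2$, and let $X$ consist of the triangle $ABC$, the edges $AD$, $DE$, $AE$, and all their faces. Let $\cV$ consist of the periodic orbit $\{A,AD\}$, $\{D,DE\}$, $\{E,AE\}$ and of singletons. Splitting one vector of the orbit gives a perfect breaking with a critical edge $y$ on the orbit. If we replace the basis element $AB$ by $AB+y$, we obtain a connection matrix with a nonzero entry from $ABC$ to the orbit. No breaking has such an entry. Indeed, a gradient path from $ABC$ consists of triangles and edges, so it cannot pass through the vertex $A$.\exend
\end{ex}

\subsection{Realization of connection matrices}

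Example~\ref{ex:bow} suggests thickening the phase space. A \emph{box} $Q$ is a product of subdivided closed and open intervals. The multivector field $\cV\times Q=\{V\times Q\mid V\in\cV\}$ on $X\times Q$ has the classes $E_p\times Q$ and the same poset $P$. Its Conley complexes are those of $\cV$, with degrees shifted by the number of open factors, see Section~\ref{sec:box}. We suppress this shift.

Call a $P$-graded complex \emph{negligible} if it is a direct sum of acyclic complexes, each concentrated at a single $p\in P$.

\begin{thm}[Realization for multivector fields]\label{thm:A}
Let $\cV$ be a multivector field with connected multivectors on a Lefschetz complex of dimension $d$.
\begin{itemize}
\item[(i)] For every box $Q$, the Morse complex of a perfect breaking of $\cV\times Q$ is a Conley complex of $\cV$.
\item[(ii)] If $\cV$ has a perfect breaking, then every Conley complex of $\cV$ is equivalent to the Morse complex of a perfect breaking of $\cV\times Q$, for some box $Q$ of dimension $2d+3$.
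\item[(iii)] Let $R$ be a field and let $\cW$ be any breaking of $\cV$. For every Conley complex $D$ of $\cV$ there are a box $Q$ of dimension $2d+3$ and a breaking $\cW'$ of $\cV\times Q$ such that $\M(\cW')$ is graded isomorphic to $D\oplus A$ with $A$ negligible. Over each $E_p$, the field $\cW'$ has as many critical cells as $\cW$.
\end{itemize}
\end{thm}

Thus, if one connection matrix is obtained by breaking up the Morse sets, then after stabilization all of them are. Over $\ZZ_2$ this applies to every Forman vector field whose Morse sets are critical cells and simple periodic orbits, whatever their indices and order relations. The complex $X$ is never subdivided. Section~\ref{sec:sharp} shows that the dimension of $Q$ has to grow linearly with $d$, and that $A$ cannot be omitted in~(iii).

\subsection{Nonuniqueness and saddle-saddle connections}

Let $\cU$ be a gradient-like multivector field which refines $\cV\times Q$. A \emph{resolution} of $\cU$ is a gradient vector field which refines $\cU$ and has at most one critical cell in each multivector of $\cU$. If a resolution exists, then every critical multivector of $\cU$ has the Conley index of a single cell, and thus a Morse index. A \emph{saddle-saddle connection} is a path of $\cU$ between two different critical multivectors of the same Morse index. One may think of $\cU$ as a gradient system at a bifurcation value, and of the resolutions as its generic perturbations.

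\begin{thm}[The source of nonuniqueness]\label{thm:B}
Assume that $\cV$ has a perfect breaking.
\begin{itemize}
\item[(i)] For any finitely many Conley complexes of $\cV$ there are a box $Q$ of dimension $2d+3$ and a single gradient-like refinement $\cU$ of $\cV\times Q$ such that each of them is equivalent to the Morse complex of a perfect resolution of $\cU$. If $R$ is finite, one $\cU$ serves for all Conley complexes.
\item[(ii)] If two perfect resolutions of any gradient-like refinement $\cU$ of $\cV\times Q$ give inequivalent Conley complexes, then $\cU$ has a saddle-saddle connection between two different Morse sets of $\cV\times Q$.
\end{itemize}
\end{thm}

\subsection{Classical flows}

Let $\xi$ be a smooth vector field on an $n$-manifold. Let $\{M_p\}_{p\in P}$ be a Morse decomposition of an isolated invariant set, with connected Morse sets and with the order generated by connecting orbits. We fix isolating blocks $B_p$ around the Morse sets, which may be arbitrarily small. A \emph{breaking} of $\xi$ is a Morse--Smale vector field $\eta$ without periodic orbits which differs from $\xi$ only inside these blocks. Precise definitions are given in Section~\ref{sec:flow}. We write $\M(\eta)$ for the Morse complex and $\Delta(\eta)$ for its matrix, and we define perfect breakings as before. A filtered automorphism is \emph{unipotent} if its diagonal blocks are identities.

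\begin{thm}[Realization for flows]\label{thm:C}
In this setting the following hold.
\begin{itemize}
\item[(i)] The Morse complex of a perfect breaking is a Conley complex.
\item[(ii)] Let $\eta$ be a breaking, and let $T$ be a unipotent automorphism of the module $\M(\eta)$ which is the identity in degrees $0,1,n-1,n$. Then some breaking with the same zeros has the matrix $T^{-1}\Delta(\eta)T$.
\item[(iii)] Assume that a perfect breaking exists. Assume also that for $j=1$ and for $j=n-1$ there are no $p<q$ such that $M_p$ and $M_q$ both have nonzero Conley index in degree $j$. Then every Conley complex is graded isomorphic to the Morse complex of a perfect breaking.
\item[(iv)] Let $\tilde\xi$ be the product of $\xi$ with a linear saddle of index two on $\RR^4$. If $R$ is a field, then for every Conley complex $D$ of $\xi$ some breaking of $\tilde\xi$ has a Morse complex graded isomorphic to $D\oplus A$, shifted by two, with $A$ negligible. If $\xi$ has perfect breakings in arbitrarily small blocks, one can take $A=0$ and also allow $R=\ZZ$.
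\end{itemize}
\end{thm}

Parts (ii) and (iv) make no assumption on the dynamics inside the Morse sets. Over $\ZZ_2$, hyperbolic periodic orbits can be broken perfectly, cf.~\cite[Proposition~5.1]{Fk}. Hence Reineck's restriction on related periodic orbits is unnecessary under the assumption of~(iii), and always after stabilization. Since (iii) restricts the degrees $1$ and $n-1$, it does not contain his theorem.

\begin{cor}\label{cor:C0}
Let the Morse sets be hyperbolic equilibria satisfying the index assumption in Theorem~\ref{thm:C}(iii), and let $\varepsilon>0$. If the blocks are small enough, then up to rescaling of the generators the connection matrices are exactly the matrices $\Delta(\eta)$ of the breakings $\eta$ with the same zeros as $\xi$ and with $\|\eta-\xi\|_{C^0}<\varepsilon$.
\end{cor}

\section{Preliminaries}\label{sec:prelim}

\subsection{Poset filtered chain complexes}\label{sec:filt}

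We consider finitely generated free $\ZZ$-graded modules with a decomposition $D=\bigoplus_{p\in P}D_p$. A homomorphism $g$ between two of them is \emph{filtered} if its blocks $g_{pq}$ vanish unless $p\le q$, and \emph{graded} if they vanish unless $p=q$. Automorphisms always preserve the $\ZZ$-degree. A complex with filtered boundary operator is \emph{reduced} if $\partial_{pp}=0$ for all $p$.

A \emph{Conley complex} of a filtered complex $C$ is a reduced complex $D$ together with a filtered chain homotopy equivalence $\varphi\colon C\to D$. The matrix of its boundary operator is a \emph{connection matrix}. The \emph{transfer map} between Conley complexes $(D,\varphi)$ and $(D',\varphi')$ is the filtered chain map $g\colon D\to D'$ determined up to filtered homotopy by $g\varphi\simeq\varphi'$. The two are \emph{equivalent} if $g$ can be chosen graded. These are the notions of~\cite[Section~5]{MW}, except that we keep $P$ fixed and allow $D_p=0$.

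We need three known facts, see~\cite[Theorem~8.1]{RS} and~\cite[Section~5]{MW}.
\begin{itemize}
\item[(A1)] A filtered chain equivalence between reduced complexes has invertible diagonal blocks. Indeed, $\partial\Gamma+\Gamma\partial$ has zero diagonal blocks for filtered $\Gamma$.
\item[(A2)] A filtered map $g$ with invertible diagonal part $g_0$ equals $Tg_0$ with $T$ unipotent. In particular it has a filtered inverse.
\item[(A3)] Over a field, every filtered complex is filtered isomorphic to the direct sum of a reduced complex and a negligible one.
\end{itemize}

\subsection{Acyclic partitions and Morse complexes}

A partition of a Lefschetz complex is \emph{acyclic} if the relation ``$U$ contains a facet of a cell of $U'$'' generates a partial order on its parts. Acyclic partitions are the same as gradient-like multivector fields~\cite[Section~7]{MW}. We repeatedly use two immediate rules. First, if every part of an acyclic partition is itself partitioned acyclically, the resulting partition is acyclic. Second, the product of an acyclic partition with a fixed Lefschetz complex is acyclic.

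A \emph{gradient vector field} $\cW$ is an acyclic partition into singletons, the \emph{critical cells}, and pairs $\tau\prec\sigma$, with \emph{tail} $\tau$ and \emph{head} $\sigma$. If $H$ is the set of heads, we put
\[
 \M(\cW):=C(X)\big/\bigl(C(H)+\partial C(H)\bigr)
\]
and denote the projection by $\pi_\cW\colon c\mapsto[c]$. As an unfiltered complex, $\M(\cW)$ depends only on the set of heads. This will be essential.

\begin{lem}\label{lem:morse}
The classes of the critical cells form a basis of $\M(\cW)$. With respect to every acyclic partition which is refined by $\cW$, the map $\pi_\cW$ is a filtered chain equivalence. It has a homotopy inverse $\iota_\cW$ which does not depend on the partition.
\end{lem}

\begin{proof}
The boundary of a head is a unit multiple of its tail plus cells in lower parts of $\cW$. Hence replacing each tail by the boundary of its head is a triangular change of basis. It restricts to every down set of the given partition, so it is filtered and has a filtered inverse. This proves the first claim and shows that $\pi_\cW$ is filtered. In the new basis define a filtered map $\gamma$ by $\gamma(\partial h)=h$ for $h\in H$, and by $\gamma=0$ on heads and critical cells. The chain map $\id-\partial\gamma-\gamma\partial$ vanishes on $C(H)+\partial C(H)$, so it equals $\iota_\cW\pi_\cW$ for a filtered chain map $\iota_\cW$. Since $\partial\gamma+\gamma\partial$ takes values in $C(H)+\partial C(H)$, we have $\pi_\cW\iota_\cW=\id$.
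\end{proof}

This is the usual Morse complex~\cite{Fo,Ko}. In particular, the coefficient of $[y]$ in $\partial[x]$ is a weighted count of the gradient paths $x\succ\tau_1\prec\sigma_1\succ\dots\succ y$ with $\{\tau_i,\sigma_i\}\in\cW$.

\subsection{Boxes}\label{sec:box}

Products carry the boundary operator
$\partial(\sigma\times w)=\partial\sigma\times w+(-1)^{\dim\sigma}\sigma\times\partial w$.
The closed interval $L_\ell$ has vertices $0,\dots,\ell$ and edges $e_1,\dots,e_\ell$, where $\partial e_t$ is the vertex $t-1$ minus the vertex $t$. We abbreviate $J=L_1$. The open interval $O$ has one vertex $v$ and two edges $a,b$, with $\partial a=\partial b=v$. A box is a product of such factors.

Let $\cW$ be a gradient vector field on a Lefschetz complex $Y$. Its \emph{standard extension} to $Y\times L_\ell$ consists of $\cW$ on $Y\times0$ and of all pairs $\{\sigma\times t,\sigma\times e_t\}$. Its standard extension to $Y\times O$ consists of $\cW$ on $Y\times a$ and of all pairs $\{\sigma\times v,\sigma\times b\}$. Both are gradient by the two rules above. In the respective cases consider the chain maps
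\[
 j(c)=c\times0\qquad\text{and}\qquad j(c)=c\times(a-b).
\]
They send heads to combinations of heads. Thus they induce maps of Morse complexes, which send $[x]$ to $[x\times0]$ or $[x\times a]$ and are therefore isomorphisms.

Proceeding factor by factor, we obtain standard extensions and a map $j\colon C(X)\to C(X\times Q)$ for every box $Q$. Taking the partition into singletons for $\cW$ and using Lemma~\ref{lem:morse}, we see that $j$ is a filtered chain equivalence. For a breaking $\cW'$ of $\cV\times Q$ we always equip $\M(\cW')$ with the filtered chain equivalence
\[
 \varphi_{\cW'}:=\pi_{\cW'}\circ j\colon C(X)\to\M(\cW').
\]
This already proves Theorem~\ref{thm:A}(i).

\section{Gradient vector fields on products}\label{sec:prod}

Fix a breaking $\cW$ of $\cV$, and put
\[
 Y=X\times J^d\times O^d,\qquad Z=Y\times O\times J .
\]
Our final complex will be $Z\times L_\ell=X\times Q$, where the box $Q$ has dimension $2d+3$. Multivectors and classes in these products are the preimages of those in $X$. Let $\cW_Y$ and $\cW_Z$ be the standard extensions of $\cW$. We identify the critical cells of $\cW_Y$ with those of $\cW$. For two of them we write $y\ll x$ if they have the same dimension and $y\in E_p$, $x\in E_q$ with $p<q$.

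\subsection{Zigzags}

The factor $J^d\times O^d$ allows us to follow the dynamics while staying in two adjacent dimensions.

\begin{lem}\label{lem:zig}
If $y\ll x$, then there is a sequence
\[
 x=\sigma_0\succ\tau_1\prec\sigma_1\succ\dots\succ\tau_r\prec\sigma_r=y
\]
in $Y$ such that $\sigma_i\ne\sigma_{i-1}$, and $\tau_i$ and $\sigma_i$ lie in the same multivector.
\end{lem}

\begin{proof}
Let $k$ be the dimension of $x$ and $y$ in $X$. There is a path from $x$ to $y$, and multivectors are connected. So there are cells $x=c_0,\dots,c_r=y$ of $X$ such that for each $i$ either $c_i\prec c_{i-1}$, or $c_i\succ c_{i-1}$ and both lie in the same multivector.

Choose cells $w_0\prec w_1\prec\dots\prec w_{2d}$ of $J^d\times O^d$ with $w_d=(0,\dots,0,a,\dots,a)$. The critical cells of $\cW_Y$ lie in $X\times w_d$. Put $n_i=d+k-\dim c_i\in[0,2d]$ and $\sigma_i=c_i\times w_{n_i}$. In the first case take $\tau_i=c_i\times w_{n_{i-1}}$, and in the second case take $\tau_i=c_{i-1}\times w_{n_i}$.
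\end{proof}

\subsection{Flips and programs}

A \emph{flip} is a pair $(\alpha,\beta)$ of cells $\alpha\prec\beta$ in one multivector of $Z$. It acts on chains of $Z$ by
\[
 F(c)=c-\kappa(\beta,\alpha)^{-1}\langle\partial c,\alpha\rangle\,\beta .
\]
In words, it resets the coefficient of $\beta$ so that $\alpha$ disappears from $\partial c$.

A \emph{program} is a sequence of flips $(\alpha_t,\beta_t)$, $1\le t\le\ell$, with actions $F_t$. It is executed in the order of decreasing $t$. It defines a vector field $\cW^0$ on $Z\times L_\ell$ as follows. On $Z\times0$ we use $\cW_Z$. On the \emph{layer} $Z\times\{t,e_t\}$ we use the pairs
\[
 \{\alpha_t\times t,\ \beta_t\times t\},\qquad
 \{\alpha_t\times e_t,\ \beta_t\times e_t\},\qquad
 \{\rho\times t,\ \rho\times e_t\}\quad(\rho\ne\alpha_t,\beta_t).
\]

\begin{lem}\label{lem:layer}
The field $\cW^0$ is a breaking of $\cV\times Q$, and $j$ induces an isomorphism $\M(\cW)\to\M(\cW^0)$ which matches the critical cells. If a homogeneous chain $c\in C(Z)$ satisfies $\langle c,\alpha_t\rangle=0$, then
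\[
 [c\times t]=[F_t(c)\times(t-1)]\qquad\text{in }\M(\cW^0).
\]
\end{lem}

\begin{proof}
The set $Z\times0$ and the layers form an acyclic partition. The partition of $Z$ into $\{\alpha_t,\beta_t\}$ and singletons is acyclic, because no cell lies strictly between $\alpha_t$ and $\beta_t$. Its product with $\{t,e_t\}$ is acyclic, and so is the division of the part with four cells into our two pairs. Hence $\cW^0$ is gradient. It refines $\cV\times Q$ by the definition of a flip. Its critical cells are those of $\cW_Z$ on $Z\times0$, so the claim about $j$ follows as in Section~\ref{sec:box}.

Let $c'=F_t(c)$. Since $\beta_t\times t$ is a head, we have $[c\times t]=[c'\times t]$. The cell $\alpha_t$ occurs neither in $c'$ nor in $\partial c'$, and $\rho\times e_t$ is a head for every $\rho\ne\alpha_t$. Thus $c'\times e_t$ and $\partial c'\times e_t$ are combinations of heads, and
\[
 0=[\partial(c'\times e_t)]=\pm\bigl([c'\times(t-1)]-[c'\times t]\bigr).\qedhere
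\]
\end{proof}

\subsection{Routines}

For $\sigma\in Y$ we name five cells of $Z$:
\begin{gather*}
 \sigma a=\sigma\times a\times0,\qquad \sigma b=\sigma\times b\times0,\qquad \sigma s=\sigma\times v\times e_1,\\
 \sigma v=\sigma\times v\times0,\qquad \sigma u=\sigma\times v\times1 .
\end{gather*}
Over $\sigma$, the edges $a,b,s$ form a tripod with center $v$, and $u$ is the other end of $s$. Consider a chain $c=\sum_\sigma(a_\sigma\,\sigma a+b_\sigma\,\sigma b+s_\sigma\,\sigma s)$, where $\sigma$ runs through the cells of $Y$ of one dimension. Then
\begin{equation}\label{eq:bd}
\begin{gathered}
 \langle\partial c,\sigma v\rangle=\pm(a_\sigma+b_\sigma+s_\sigma),\qquad
 \langle\partial c,\sigma u\rangle=\pm s_\sigma,\\
 \langle\partial c,\tau s\rangle=\sum_\sigma\kappa(\sigma,\tau)s_\sigma .
\end{gathered}
\end{equation}

For each pair $y\ll x$ fix a sequence as in Lemma~\ref{lem:zig}. The \emph{routine} $\mathcal R^+(x,y)$ consists of the following flips, listed in the order of execution:
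\begin{enumerate}
\item $(xv,xs)$;
\item $(\tau_is,\sigma_is)$ and then $(\sigma_{i-1}u,\sigma_{i-1}s)$, for $i=1,\dots,r$;
\item $(yv,yb)$, then $(yu,ys)$, then $(yv,ya)$.
\end{enumerate}
The routine $\mathcal R^-(x,y)$ is obtained by exchanging $a$ and $b$ in step~(3). An \emph{$x$-state} is a chain
\[
 c=xa+\sum_{z\ll x}n_z\,(za-zb),\qquad n_z\in R .
\]

\begin{lem}\label{lem:routine}
Let $c$ be an $x$-state.
\begin{itemize}
\item[(i)] There is a unit $\lambda$, depending only on $x$ and $y$, such that $\mathcal R^\pm(x,y)$ turns $c$ into the $x$-state in which $n_y$ is replaced by $n_y\pm\lambda$.
\item[(ii)] If $x'\ne x$ and $y\neq x$, then every flip of $\mathcal R^\pm(x',y)$ fixes $c$.
\end{itemize}
In both cases the hypothesis $\langle c,\alpha_t\rangle=0$ of Lemma~\ref{lem:layer} holds at every step.
\end{lem}

\begin{proof}
For (i) we apply~\eqref{eq:bd}. Step~(1) sets $s_x=-1$. Suppose that $s_{\sigma_{i-1}}$ is the only nonzero coefficient $s_\sigma$. The next flip in step~(2) sets
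\[
 s_{\sigma_i}=-\kappa(\sigma_i,\tau_i)^{-1}\kappa(\sigma_{i-1},\tau_i)\,s_{\sigma_{i-1}},
\]
and the one after it sets $s_{\sigma_{i-1}}=0$. After step~(2), the only nonzero $s_\sigma$ is therefore a unit $s_y=\lambda$. Step~(3) of $\mathcal R^+$ successively sets $b_y=-n_y-\lambda$, $s_y=0$, and $a_y=n_y+\lambda$. Step~(3) of $\mathcal R^-$ sets $a_y=n_y-\lambda$, $s_y=0$, and $b_y=-n_y+\lambda$. Throughout, $\alpha_t$ has smaller dimension than the chain.

For (ii), note that $c$ contains only cells of the forms $\sigma a$ and $\sigma b$, and that the only other cell in $\partial c$ is $xv$. The first cell of a flip in $\mathcal R^\pm(x',y)$ is $x'v$ or $yv$, or has the form $\sigma s$ or $\sigma u$. It occurs neither in $c$ nor in $\partial c$.
\end{proof}

\section{Realization for combinatorial multivector fields}\label{sec:comb}

\subsection{Realization of unipotent automorphisms}

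So far the Morse complex and its basis have not changed. We now change the basis by moving the critical cells along $L_\ell$.

\begin{thm}\label{thm:unip}
Let $\cW$ be a breaking of $\cV$, and let $\cT$ be a finite set of unipotent automorphisms of the module $\M(\cW)$. Then there are a box $Q$ of dimension $2d+3$ and a gradient-like refinement $\cU$ of $\cV\times Q$ with the following property. For each $T\in\cT$ there is a resolution $\cW_T$ of $\cU$, whose critical cells consist of one cell $x_T\in\{x\}\times Q$ for each critical cell $x$ of $\cW$. Moreover, there is a chain isomorphism $\theta_T\colon\M(\cW_T)\to\M(\cW)$ with
\[
 \theta_T\circ\varphi_{\cW_T}=\pi_\cW\qquad\text{and}\qquad\theta_T[x_T]=T[x].
\]
\end{thm}

\begin{proof}
\emph{The program.} Enumerate the critical cells as $x_1,\dots,x_m$, so that cells in strictly lower classes come first. The program consists of segments $t_{i-1}<t\le t_i$, where $0=t_0\le\dots\le t_m=\ell$. The $i$th segment is a concatenation of routines $\mathcal R^\pm(x_i,y)$ with $y\ll x_i$. Assign to such a routine the increment $\pm\lambda[y]$ from Lemma~\ref{lem:routine}. Every unit generates $R$ as an additive group, and $T[x_i]-[x_i]$ is a combination of the $[y]$ with $y\ll x_i$. We can therefore choose the segment so that, for every $T\in\cT$, this difference occurs as a partial sum of the increments, counted from the bottom of the segment. Let $h_i(T)\in[t_{i-1},t_i]$ be the height at which this partial sum is reached.

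Start with the $x_i$-state $x_ia$ at height $h_i(T)$ and apply Lemma~\ref{lem:layer} repeatedly. By Lemma~\ref{lem:routine}(i), the routines of the $i$th segment below this height add their increments. By Lemma~\ref{lem:routine}(ii) the lower segments have no effect, because both arguments of their routines precede $x_i$. At height $0$ the cells $yb\times0$ are heads. If we identify $\M(\cW^0)$ with $\M(\cW)$ through $j$, we obtain
\begin{equation}\label{eq:class}
 [x_ia\times h_i(T)]=T[x_i].
\end{equation}

\emph{The field $\cU$.} Let $E\subset Y$ be a class. Put $t_E=\max\{t_i\mid x_i\in E\}$, or $t_E=0$ if $E$ has no critical cell. If $y\in E$ and $y\ll x$, then $x$ comes after all critical cells of $E$. Hence step~(3) of a routine is never performed over $E$ at a height $t\le t_E$. This gives:
\begin{equation}\label{eq:sep}
 \text{all flips over $E$ at heights $t\le t_E$ lie in } E\times\{v\}\times J .
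\end{equation}
In particular, the column $K_i=\{x_ia\}\times L_{t_i}$ is the union of the critical cell $x_ia\times0$ and of pairs of $\cW^0$. Let $\cU$ be obtained from $\cW^0$ by merging each column $K_i$ into one part. It refines $\cV\times Q$.

To see that $\cU$ is acyclic, it suffices to work over one class $E$. The layers above $t_E$ and the set $E\times O\times J\times L_{t_E}$ form an acyclic partition, and $\cU$ agrees with $\cW^0$ on those layers. We divide the remaining set acyclically into
\[
 E\times\{v,b\}\times J\times L_{t_E},\quad
 E\times\{a\}\times\{0\}\times L_{t_E},\quad
 E\times\{a\}\times\{1,e_1\}\times L_{t_E}.
\]
By~\eqref{eq:sep} each of these three sets is a union of parts of $\cU$. On the first and the third, $\cU$ agrees with $\cW^0$. The second is a copy of $E\times L_{t_E}$ without flips. It is divided acyclically into the sets $W\times L_{t_E}$ with $W\in\cW_Y$, which again are unions of parts of $\cU$. If $W$ is a pair, then $\cU$ agrees with $\cW^0$ there. If $W=\{x_i\}$, then $\cU$ consists there of the closed set $K_i$ and the pairs above it, which is acyclic. Thus $\cU$ is gradient-like.

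\emph{The resolutions.} Given $T$, divide each column $K_i$ as follows. The vertex $h_i(T)$ is critical. The edge $e_t$ is paired with the vertex $t-1$ if $t\le h_i(T)$, and with the vertex $t$ otherwise. This is an acyclic partition of $K_i$, so we obtain a resolution $\cW_T$ of $\cU$. The heads in $K_i$ are its edges, just as for $\cW^0$. Therefore $\cW_T$ and $\cW^0$ have the same heads, the same quotient complex, and the same projection. Let $\theta_T$ be the inverse of the isomorphism in Lemma~\ref{lem:layer}. Then $\theta_T\varphi_{\cW_T}=\pi_\cW$, and~\eqref{eq:class} gives the second identity.
\end{proof}

\subsection{Proofs of the combinatorial theorems}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) was shown in Section~\ref{sec:box}. For (ii), let $\cW$ be perfect and let $(D,\varphi)$ be a Conley complex. By (A1) and (A2), the transfer map $g\colon D\to\M(\cW)$ equals $Tg_0$, with $g_0$ graded and invertible and $T$ unipotent. Apply Theorem~\ref{thm:unip}. The map $\theta_T^{-1}T$ sends $[x]$ to $[x_T]$, so it is graded. Hence
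\[
 G=\theta_T^{-1}g=(\theta_T^{-1}T)g_0\colon D\to\M(\cW_T)
\]
is a graded chain isomorphism, and $\cW_T$ is perfect. Since $G\varphi\simeq\theta_T^{-1}\pi_\cW=\varphi_{\cW_T}$, the map $G$ is the transfer map.

For (iii), we use (A3) to write $\M(\cW)\cong D'\oplus A$ with $D'$ reduced and $A$ negligible. Then $D'$ is a Conley complex, so it is filtered isomorphic to $D$. This gives a filtered chain isomorphism $g\colon D\oplus A\to\M(\cW)$ with invertible diagonal blocks. As before, $g=Tg_0$, and $\theta_T^{-1}g$ is a graded chain isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (i), repeat the proof of Theorem~\ref{thm:A}(ii), letting $\cT$ contain the automorphisms $T$ of all the given Conley complexes. If $R$ is finite, let $\cT$ consist of all unipotent automorphisms.

For (ii), let $\cW_1$ and $\cW_2$ be the two resolutions. Their transfer map is $\pi_{\cW_2}\iota_{\cW_1}$. It preserves degrees, and by Lemma~\ref{lem:morse} it is filtered with respect to the acyclic partition $\cU$. By assumption it is not $P$-graded. So it has a nonzero entry between critical cells of the same dimension in different Morse sets. The multivectors of $\cU$ containing these cells are critical and have the same Morse index. They are related in the order of $\cU$, that is, they are joined by a path.
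\end{proof}

\subsection{Necessity of the assumptions}\label{sec:sharp}

\begin{prop}
Let $R=\ZZ_2$ and $d\ge2$. There is a multivector field $\cV$ on a simplicial complex of dimension $d$ which has a perfect breaking, and which has a Conley complex that is not graded isomorphic to the Morse complex of any breaking of $\cV\times Q$ with $\dim Q<d-1$.
\end{prop}

\begin{proof}
Glue a $d$-simplex $f$ to the boundary $\Sigma$ of another $d$-simplex at one vertex $w$. Let $\cV$ consist of $\Sigma$ and of singletons. There is a perfect breaking whose critical cells in $\Sigma$ are $w$ and a $(d-1)$-simplex $y$. Let $x$ be a facet of $f$ containing $w$. Replacing $x$ by $x+y$ gives a Conley complex with a nonzero block from $\{f\}$ to $\Sigma$.

Suppose that a breaking of $\cV\times Q$ realizes this complex. Its critical cell over $f$ has dimension at least $d$, and a gradient path leads from it into $\Sigma\times Q$. All cells of this path have dimension at least $d-1$. The first of them in $\Sigma\times Q$ lies in $\{w\}\times Q$. Hence $\dim Q\ge d-1$.
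\end{proof}

Perfect breakings need not exist, even after stabilization. Take a triangulated projective plane as a single multivector, with $R=\ZZ_3$. Its Conley complex has rank one. A gradient vector field on $X\times Q$ is also one over $\ZZ_2$, so it has at least three critical cells. Thus the summand $A$ in Theorem~\ref{thm:A}(iii) is needed.

\section{Realization for classical flows}\label{sec:flow}

\subsection{Blocks and Morse complexes}

A \emph{block} is a compact $n$-dimensional submanifold with corners $B$ whose boundary has three parts, any of which may be empty. The entrance set $B^+$ and the exit set $B^-$ are transverse to the flow, and the side consists of orbit segments from $\partial B^+$ to $\partial B^-$. Every isolated invariant set is the maximal invariant set of arbitrarily small blocks~\cite{CE}. We use the following standard form of the existence of smooth Lyapunov functions~\cite{Co,RS,WY}.

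\begin{itemize}
\item[(L)] Let $\{M_p\}$ be a Morse decomposition of the maximal invariant set of a block $B$. Let $c_p$ be real numbers which strictly decrease along connecting orbits. Then there is a smooth function on $B$ which equals $c_p$ on $M_p$ and has negative derivative along the flow elsewhere. It can be given any constant value above all $c_p$ on $B^+$, and any constant value below all $c_p$ on $B^-$.
\end{itemize}

Call a vector field $\eta$ on a block $N$ \emph{ordered} if it has finitely many zeros, all hyperbolic, if every half-orbit which stays in $N$ converges to a zero, and if the Morse index strictly drops along every nonconstant orbit joining two zeros. Morse--Smale fields without periodic orbits are ordered. By (L) there is a filtration
\[
 N^-=N^{-1}\subset N^0\subset\dots\subset N^n=N,
\]
cut out by hypersurfaces which the flow crosses transversally downwards, such that the zeros of index $k$ lie in $N^k\setminus N^{k-1}$. The following is classical, see~\cite[\S\S4--7]{Mi} and~\cite{Sa,Sm}.

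\begin{itemize}
\item[(M)] The homology $H(N^k,N^{k-1})$ is concentrated in degree $k$. It has the unstable discs of the zeros of index $k$ as a basis, and coordinates in this basis are intersection numbers with the stable manifolds. These modules form the complex $\M(\eta)$. Its matrix $\Delta(\eta)$ does not depend on the filtration or change under small perturbations. An arbitrarily small perturbation near the zeros makes $\eta$ Morse--Smale without moving them, and then $\Delta(\eta)$ counts connecting orbits with signs.
\end{itemize}

\subsection{Breakings and connection matrices}

Let $N$ be a block for $\xi$ with maximal invariant set $S$, and let $\{M_p\}_{p\in P}$ be a Morse decomposition of $S$ as in Theorem~\ref{thm:C}. Fix an index filtration~\cite{Fr86,RS}. It consists of compact positively invariant sets $N^-\subset N_I\subset N$ which increase with the down set $I\subset P$. We have $M_p\subset\inte N_I$ for $p\in I$, and $M_p\cap N_I=\varnothing$ otherwise.

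A \emph{Conley complex} of the Morse decomposition is a reduced complex $D$ such that the diagram $p\mapsto\bigoplus_{r\le p}D_r$ is joined by natural quasi-isomorphisms to the diagram of singular complexes $p\mapsto C(N_{\le p},N_\varnothing)$. The diagram of a $P$-graded free module is a sum of representable diagrams, hence projective, and maps between such diagrams are the filtered maps. So two of our filtered complexes have quasi-isomorphic diagrams exactly when they are filtered chain equivalent. For a triangulated index filtration, this is therefore the definition of~\cite{HMS,RS}.

To choose the blocks $B_p$, let $f$ be given by (L) with distinct values $c_p$. For small $\delta>0$, take a compact smooth neighborhood, in the level $c_p+\delta$, of the points which converge to $M_p$. Remove from $f^{-1}[c_p-\delta,c_p+\delta]$ all orbit segments which start on that level outside this neighborhood. Let $B_p$ be the component of the remainder which contains $M_p$. This is a connected block, and it can be made arbitrarily small. We require the $B_p$ to lie in disjoint slabs, with $B_p\subset\inte N_I$ for $p\in I$ and $B_p\cap N_I=\varnothing$ otherwise.

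A \emph{weak breaking} is an ordered vector field on $N$ which agrees with $\xi$ outside a compact subset of $\bigcup_p\inte B_p$. A \emph{breaking} is a weak breaking which is Morse--Smale. Breakings exist: approximate $f$ inside the blocks by a Morse function, patch its negative gradient to $\xi$, and perturb, cf.~\cite{Re91}. Under a weak breaking the sets $N_I$ remain positively invariant. Moreover, the values of $f$ show that an orbit never returns to a block it has left.

\begin{lem}\label{lem:model}
Let $\eta$ be a breaking. Then $\M(\eta)$ is $P$-filtered, and the Conley complexes are the reduced complexes which are filtered chain equivalent to $\M(\eta)$.
\end{lem}

\begin{proof}
We stop the flow of $\eta$ on $N^-$. It deforms $N_\varnothing$ into $N^-$, so we may take chains relative to $N^-$. Let $K=N_I$ and $K^k=K\cap N^k$. By compactness, the flow deforms $K^k$ in finite time into the union of $K^{k-1}$ and thin handles around the zeros of index $k$ in $K$. Hence $H(K^k,K^{k-1})$ maps isomorphically onto the span of these zeros in $H(N^k,N^{k-1})$. So the zeros in $K$ span a subcomplex of $\M(\eta)$, namely the cellular complex of the filtration $(K^k)$.

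The chains $c\in C_k(K^k,N^-)$ with $\partial c\in C_{k-1}(K^{k-1},N^-)$ form a complex. It maps both to $C(K,N^-)$ and to the cellular complex. By the usual argument for cellular homology, both maps are quasi-isomorphisms. They are natural in $I$, and the claim follows.
\end{proof}

\subsection{Handle slides inside the blocks}

\begin{prop}\label{prop:slide}
Let $\eta$ be a weak breaking. Let $x\in B_q$ and $y\in B_p$ be zeros of index $k$, where $p<q$ and $2\le k\le n-2$. Let $T$ send $x$ to $x\pm y$, with either sign, and fix the other generators. Then there is a weak breaking with the same zeros and the matrix $T^{-1}\Delta(\eta)T$.
\end{prop}

\begin{proof}
Let $\Sigma^s$ be the union of the stable manifolds of the zeros of index at least $k$. Let $\Sigma^u$ be the union of the unstable manifolds of the zeros of index at most $k$. Put $\Sigma=\Sigma^s\cup\Sigma^u$. When we modify the field, these symbols refer to the current field.

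The set $\Sigma$ is a finite union of submanifolds of codimension at least two. Limits of orbits are broken orbits, along which the index drops. Hence $\Sigma^s$, $\Sigma^u$, $\Sigma^s\setminus W^s(y)$, and $\Sigma^u\setminus W^u(x)$ are closed. Since the field is ordered, $\Sigma^s\cap\Sigma^u$ consists of zeros.

\emph{Step 1: Connected levels.} In each of the blocks $B$, apply (L) to the zeros, with the indices as values and with the values $n+1$ on $B^+$ and $-1$ on $B^-$. Let $\Lambda(B)$ be the level $k-\frac12$ without its boundary. For $B=B_p$ use the level $k+\frac12$ instead. Then $W^u(x)$ meets $\Lambda(B_q)$, and $W^s(y)$ meets $\Lambda(B_p)$.

Consider a maximal orbit segment of $B$ which lies neither in $\Sigma$ nor in the side. It comes from $B^+$ or from a zero of index greater than $k$. It goes to $B^-$ or to a zero of index less than $k$. So it crosses $\Lambda(B)$ exactly once. The union of these segments is connected, because $B$ is connected and $\Sigma$ has codimension at least two. Projecting along the flow shows that $\Lambda(B)\setminus\Sigma$ is connected.

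\emph{Step 2: Pushes.} Let $\Omega\subset\Lambda(B)$ be open, with
\[
 \Omega\cap\Sigma^u\subset W^u(x)\qquad\text{and}\qquad\Omega\cap\Sigma^s\subset W^s(y).
\]
Let $h_t$ be a compactly supported isotopy of $\Omega$ such that $h_1(W^u(x)\cap\Omega)$ misses $W^s(y)$. Let $\mu$ be the intersection number of the track of $W^u(x)\cap\Omega$ with $W^s(y)$. As in~\cite[Lemma~4.7]{Mi}, change $\eta$ in a thin collar just upstream of the support of the isotopy, so that the passage through the collar is composed with $h_1$. We claim that the result $\eta'$ is a weak breaking, and that $\Delta(\eta')$ arises from $\Delta(\eta)$ by the change of basis $x\mapsto x+\mu y$.

No orbit crosses $\Lambda(B)$ twice. So an orbit of $\eta'$ through the collar consists, outside the collar, of a backward and a forward half-orbit of $\eta$. The first comes from $x$, from a zero of higher index, or from $N^+$. The second goes to $y$, to a zero of lower index, or to $N^-$. The combination of $x$ and $y$ is excluded by the assumption on $h_1$. Hence $\eta'$ is ordered.

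Now apply (L) to $\eta$ on $N$, with values as in Step~1, except that $y$ gets the value $k-\frac14$. Call the function $F$. Every orbit through $\Omega$ crosses the level $k-\frac18$. Compose $F$ with a diffeomorphism which moves points along these orbits, so that the support of the isotopy lies in this level. If the collar is thin enough, it lies strictly between the levels $k-\frac14$ and $k$. The levels $i+\frac12$ of $F$ then define a filtration $(N^i)$ for both $\eta$ and $\eta'$. Thus $\M(\eta)$ and $\M(\eta')$ are the same complex.

The unstable discs of index greater than $k$ end above the collar. Those of index at most $k$ miss it, except for the disc of $x$. We compute the class of the new disc of $x$ by intersecting it with the $\eta$-stable manifolds of index $k$. Upstream of the collar it is the old disc, which meets them only at $x$. Inside the collar it is the track of the isotopy, which contributes $\mu y$. Downstream it consists of $\eta$-orbits outside $\Sigma^s$. So its class is $x+\mu y$, as claimed.

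\emph{Step 3: Transport from $B_q$ to $B_p$.} Since $p<q$, a chain of connecting orbits of $\xi$ leads from $M_q$ to $M_p$. List the blocks whose interiors it meets as $B_q=B^{(0)},\dots,B^{(r)}=B_p$. They are distinct. For each $i$, an orbit segment runs from the interior of the exit set of $B^{(i-1)}$ to the interior of the entrance set of $B^{(i)}$. It avoids the interiors of all blocks, so it is an orbit segment of every weak breaking.

Suppose that $W^u(x)$ meets $\Lambda(B^{(i-1)})$ at a point $z$, which holds for $i=1$. Since $\Sigma$ is nowhere dense, some orbit close to the above segment lies outside $\Sigma$. By Step~1 it crosses $\Lambda(B^{(i-1)})$ at a point $z'$, and later crosses $\Lambda(B^{(i)})$. Near $z$ the set $\Sigma$ coincides with the submanifold $W^u(x)$. So by Step~1 there is an embedded arc in $\Lambda(B^{(i-1)})$ from $z$ to $z'$ which meets $\Sigma$ only at $z$. Apply Step~2 to a thin neighborhood $\Omega$ of the arc, disjoint from $\Sigma^s$, and to an isotopy moving $z$ to $z'$. Then $\mu=0$, so the matrix is unchanged. The field in the other blocks is unchanged, and $W^u(x)$ now meets $\Lambda(B^{(i)})$. By induction we may assume that $W^u(x)$ meets $\Lambda(B_p)$.

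\emph{Step 4: The slide.} Join a point of $W^u(x)$ to a point of $W^s(y)$ by an embedded arc in $\Lambda(B_p)$. Choose it to avoid $\Sigma$ otherwise, and not to be tangent to these manifolds at its ends. As in~\cite[Lemma~7.7]{Mi}, a thin neighborhood $\Omega$ has coordinates $(t,w,w')\in\RR\times\RR^{k-1}\times\RR^{n-k-1}$ in which the arc is $[0,1]\times0\times0$ and
\[
 W^u(x)\cap\Omega=\{t=0,\ w'=0\},\qquad W^s(y)\cap\Omega=\{t=1,\ w=0\}.
\]
The coordinates $w$ orient the first manifold and coorient the second. These two orientations can be prescribed independently. Indeed, $k-1\geq1$, and since $n-k-1\ge1$ we may reflect a coordinate of $w'$ at one end to make the two normal frames extend along the arc.

Choose an isotopy in the $t$-direction which moves $(0,w,0)$ monotonically to $(\beta(w),w,0)$, where $\beta$ is a bump function with $\beta(0)$ slightly greater than $1$. The track meets $W^s(y)$ once, transversally and with the prescribed sign. The final position misses $W^s(y)$. Step~2 completes the proof.
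\end{proof}

\subsection{Proofs of the results for flows}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (i) follows from Lemma~\ref{lem:model}. The automorphism in (ii) is a product of the elementary automorphisms in Proposition~\ref{prop:slide}, by Gaussian elimination and because $1$ generates $R$ additively. We realize the factors one after another and then perturb to a Morse--Smale field by (M).

For (iii), let $\eta$ be perfect and let $D$ be a Conley complex. By Lemma~\ref{lem:model}, (A1), and (A2), there is a chain isomorphism $Tg_0\colon D\to\M(\eta)$ with $g_0$ graded and $T$ unipotent. By assumption, $T$ is the identity in degrees $1$ and $n-1$. If $H_0(B_q,B_q^-)\ne0$, then $B_q^-=\varnothing$ because $B_q$ is connected, so $q$ is minimal. If $H_n(B_p,B_p^-)\neq0$, then $B_p^+=\varnothing$, so $p$ is maximal. Thus $T$ is the identity in degrees $0$ and $n$ as well. By (ii), some breaking has the matrix $T^{-1}\Delta(\eta)T=g_0\,\partial_D\,g_0^{-1}$.

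For (iv), let $\dot w=Lw$ be the saddle on $\RR^4$. Fix a block $\tilde N\subset N\times\RR^4$ for $S\times\{0\}$, and blocks $\tilde B_p$ for the Morse sets $M_p\times\{0\}$. The flow order is unchanged. The maximal invariant set of a breaking $\eta$ of $\xi$ lies in the union of the $B_p$ and of the $\xi$-orbit segments between them. As the $B_p$ shrink, this union accumulates only on $S$. So we may assume that its product with $\{0\}$ lies in $\inte\tilde N$, and that $B_p\times\{0\}\subset\inte\tilde B_p$.

Let $\chi$ be a cutoff function with small support which equals $1$ near $0\in\RR^4$. Then
\[
 \tilde\eta=\bigl(\chi(w)\eta+(1-\chi(w))\xi,\ Lw\bigr)
\]
is a breaking of $\tilde\xi$. Indeed, along a bounded half-orbit $w$ tends to $0$, and near $w=0$ the field is the product of $\eta$ with the saddle. Hence $\M(\tilde\eta)$ is $\M(\eta)$ shifted by two. All its degrees lie between $2$ and $(n+4)-2$, so (ii) realizes every unipotent automorphism. Finally, as in the proof of Theorem~\ref{thm:A}, there is a chain isomorphism $Tg_0\colon D\oplus A\to\M(\eta)$, with $A=0$ if $\eta$ is perfect. Realizing $T$ proves the claim.
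\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C0}]
Choose the blocks so small that $|\xi|<\varepsilon/2$ on them. A small perturbation of $\xi$ near its zeros is a perfect breaking~\cite{Sm}. So parts (i) and (iii) of Theorem~\ref{thm:C} apply, and the breakings $\eta$ constructed there have the same zeros as $\xi$. Multiply $\eta$ by a function with values in $(0,1]$ which equals $1$ outside a compact subset of $\bigcup_p\inte B_p$ and is very small where $\eta\ne\xi$. This preserves the orbits and gives $\|\eta-\xi\|_{C^0}<\varepsilon$.
\end{proof}

The degrees $1$ and $n-1$ cannot be included in Theorem~\ref{thm:C}(ii). Let $R=\ZZ$, and suppose that $\xi$ has an orbit from $x$ to $y$, where both are saddles of index one and $\partial y\ne0$. The change of basis $x\mapsto x+5y$ produces an entry of absolute value at least $3$ in the column of $x$. However, $W^u(x)$ has only two nonconstant orbits. Reversing time gives an example in degree $n-1$.

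\section{Future work and open problems}\label{sec:open}

The results above reduce the stable realization of all connection matrices to a question about individual Morse sets. This and two further questions remain open.
\begin{itemize}
\item For which connected Lefschetz complexes $E$ does some $E\times Q$ carry a perfect gradient vector field? For cell complexes we expect an answer in terms of simple homotopy theory, in line with the contractible case in~\cite{AB}.
\item What is the least dimension of a box for which Theorem~\ref{thm:A}(ii) holds? It lies between $d-1$ and $2d+3$.
\item Which connection matrices of a flow are realized in degrees $1$ and $n-1$ without stabilization, and which are realized by $C^1$-small perturbations?
\end{itemize}

\end{document}
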